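\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\KK}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
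\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Pair}{\mathsf{Pair}}

\title[Atiyah and Todd classes of arbitrary dg Lie algebroids]{Atiyah classes and Todd classes of arbitrary dg Lie algebroids and their associated dg Lie pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao proved that the pullback dg Lie algebroid $\pi^!L\to A[1]$ of a Lie pair $(L,A)$ has the same Atiyah class and Todd class as the pair. We remove the assumption that the dg Lie algebroid is a pullback, and the assumption that its base comes from a Lie algebroid. We show that every dg Lie algebroid over a dg manifold is weakly equivalent to the pullback of a dg Lie pair, that this pair is unique up to weak equivalence, and that their Atiyah classes and Todd classes agree. In fact, $\pi^!$ is an equivalence of homotopy theories. We also determine, by a pointwise condition, exactly which dg Lie algebroids come from ordinary Lie pairs, and we show that pairs of infinite rank cannot be avoided in general.
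\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The class which Atiyah \cite{At} attached to a holomorphic vector bundle lies behind Kapranov's approach to Rozansky--Witten invariants \cite{Kap99} and, through the Todd class, behind Kontsevich's extension of the Duflo isomorphism \cite{Kon}. We are concerned with two generalizations of these classes. Chen, Sti\'enon and Xu \cite{CSX} defined them for a Lie pair $(L,A)$, that is, a Lie algebroid $L\to M$ with a Lie subalgebroid $A\to M$. Mehta, Sti\'enon and Xu \cite{MSX} defined them for a dg Lie algebroid over a dg manifold.

A series of results reduces the first theory to the second. This was done with Fedosov dg Lie algebroids in \cite{BV,LSX}, and with the tangent bundle of $F[1]$, for a foliation $F$, in \cite{CXX}. Sti\'enon, Vitagliano and Xu \cite{SVX} made the pullback $\pi^!L$ of $L$ along $\pi:A[1]\to M$ into a dg Lie algebroid, and Liao \cite[Theorem~B]{Liao} identified its Atiyah and Todd classes with those of $(L,A)$. Liao's theorem has since been extended in two directions. Batakidis and Lavau \cite{BL} allowed coefficients in representations up to homotopy. Bandiera, Seol, Sti\'enon and Xu \cite[Theorem~3.22]{BSSX} showed that the Kapranov $L_\infty[1]$ algebras of $\pi^!L$ and of $(L,A)$ are quasi-isomorphic.

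Each of these results concerns a dg Lie algebroid that has been built from a given Lie pair. Here we start from an \emph{arbitrary} dg Lie algebroid and construct the pair. It turns out that the two theories are equivalent once the pair is allowed to carry a differential.

Every dg manifold can be written as $A[1]$, where $A$ is an $L_\infty$ algebroid over a commutative dg algebra $R$ (Example~\ref{ex:base}), and $A$ has a strict model $\fa$ (Proposition~\ref{prop:strict}). The main case to keep in mind is that of a Lie algebroid $A\to M$, where $R=C^\infty(M)$ and $\fa=A$. A \emph{dg Lie pair} $(L,\fa)$ is an inclusion of dg Lie algebroids over $R$ whose quotient $B=L/\fa$ is a projective graded module, possibly of infinite rank. A \emph{weak equivalence} is a morphism which is a homotopy equivalence of modules over the functions on the base.

\begin{introthm}\label{thm:A}
The functor $L\mapsto\pi^!L$, from dg Lie pairs $(L,\fa)$ to dg Lie algebroids over $A[1]$, has an inverse up to natural weak equivalences. In particular, every dg Lie algebroid over $A[1]$ is weakly equivalent to the pullback of a dg Lie pair, and this pair is unique up to weak equivalence.
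\end{introthm}

The formula of Chen--Sti\'enon--Xu defines an Atiyah class $\alpha_{L/A}$ and a Todd class $\Td_{L/A}$ for dg Lie pairs as well; see Section~\ref{sec:two}. Write $\alpha_\cL$ and $\Td_\cL$ for the classes of Mehta--Sti\'enon--Xu. We can now state the main result.

\begin{introthm}\label{thm:B}
Let $\cL$ be any dg Lie algebroid over $A[1]$, let $(L,\fa)$ be a dg Lie pair associated with it by Theorem~\ref{thm:A}, and let $B=L/\fa$. The weak equivalence between $\cL$ and $\pi^!L$ induces isomorphisms
\begin{align*}
\Pi&:H^1\big(\Hom(\cL\otimes\cL,\cL)\big)\xrightarrow{\ \cong\ } H^1_{\CE}\big(A,\Hom(B\otimes B,B)\big),\\
\Pi_\Lambda&:\prod_{k\geq0}H^k\big((\Lambda^k\cL)^\vee\big)\xrightarrow{\ \cong\ }\prod_{k\geq0}H^k_{\CE}\big(A,(\Lambda^kB)^\vee\big),
\end{align*}
and $\Pi(\alpha_\cL)=\alpha_{L/A}$. If $\cL$ has finite rank, or is homotopy equivalent to a dg vector bundle of finite rank, then both Todd classes are defined and $\Pi_\Lambda(\Td_\cL)=\Td_{L/A}$.
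\end{introthm}

Liao's theorem is the case in which $(L,A)$ is an ordinary Lie pair and $\cL=\pi^!L$. Theorem~\ref{thm:main} gives the same conclusion with coefficients in any dg vector bundle. The next result says exactly when the pair can be taken to be an ordinary one. We denote by $\cL_x$ the fibre of $\cL$ at $x\in M$, which is a complex of vector spaces.

\begin{introthm}\label{thm:C}
Let $A\to M$ be a Lie algebroid, and let $\cL\to A[1]$ be a dg Lie algebroid of finite rank.
\begin{enumerate}
\item $\cL$ is weakly equivalent to $\pi^!L$ for a morphism $A\to L$ of ordinary Lie algebroids if and only if, for all $x\in M$, one has $H^i(\cL_x)=0$ for $i\neq-1,0$ and the anchor embeds $H^{-1}(\cL_x)$ in $A_x$.
\item In that case, $A\to L$ is unique up to isomorphism, and there are natural weak equivalences $\cL\hookleftarrow\cL^{\leq0}\to\pi^!L$ with $\cL^{\leq0}$ of finite rank.
\item $\cL$ is weakly equivalent to the pullback of an ordinary Lie pair if and only if $H^i(\cL_x)=0$ for all $x$ and all $i\neq0$.
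\end{enumerate}
\end{introthm}

Thus Liao's theorem holds, with an ordinary Lie pair, for every dg Lie algebroid of finite rank whose sections contract onto the Chevalley--Eilenberg complex of an $A$-module. One might hope that a dg Lie algebroid of finite rank always comes from a dg Lie pair of finite rank. This is false (Proposition~\ref{prop:infinite}).

Theorem~\ref{thm:A} agrees with what one expects from derived algebraic geometry, where Lie algebroids on $X$ correspond to formal moduli problems under $X$ \cite{GR,Nui}; here $X$ would be the quotient of $M$ by $A$. We do not use that theory. Two other equivalences are close in spirit. Calaque, Campos and Nuiten \cite{CCN} describe Lie algebroids mapping \emph{to} $A$ as curved Lie algebras over $A[1]$. Jotz Lean and Mackenzie \cite{JM} classify transitive double Lie algebroids by means of the comma double Lie algebroid, which corresponds to $\pi^!L$ by \cite{SVX}. Our proof uses Kapranov's free Lie algebroids \cite{Kap07}. We resolve $\cL$ by a free one, construct a left adjoint of $\pi^!$ on such resolutions, and filter it so that only a Koszul complex remains.

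\subsection*{Notations and conventions}
The ground field is $\KK=\mathbb R$ or $\mathbb C$. All objects are $\mathbb Z$-graded, the Koszul sign rule is in force, and products and completions are taken degree by degree. Vector bundles are identified with their modules of sections. The word \emph{projective} refers to the underlying graded module and implies no finiteness. Homotopies between maps of dg modules are linear over the base algebra.

A \emph{graded Lie algebroid} over a commutative graded algebra $\cO$ is an $\cO$-module $L$ with a graded Lie bracket over $\KK$ and an $\cO$-linear Lie algebra morphism $\rho:L\to\Der\cO$ such that $[x,fy]=\rho(x)(f)y+(-1)^{|x||f|}f[x,y]$. Given $d\in\Der\cO$ of degree one, a \emph{derivation over $d$} is a degree one derivation $\delta$ of the bracket such that
\begin{equation*}
\delta(fx)=(df)x+(-1)^{|f|}f\delta x,\qquad \rho(\delta x)=[d,\rho(x)].\tag{$*$}
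\end{equation*}
If $d^2=0$ and $\delta^2=0$, we have a \emph{dg Lie algebroid} over $(\cO,d)$. Morphisms are $\cO$-linear and preserve anchors, brackets and differentials. An \emph{ordinary} Lie algebroid is a vector bundle of finite rank in degree zero over a manifold, with a Lie algebroid structure. The symbols $S$ and $\Lie$ denote the symmetric algebra and the free Lie algebra of a module.

\section{Preliminaries}

\subsection{Dg manifolds and dg vector bundles}
Throughout, $R$ is a commutative graded algebra, $A$ is a finitely generated projective $R$-module, and
\[
\Omega=\prod_{k\geq0}\Omega_k,\qquad \Omega_k=S^k_R(A[1]^\vee),\qquad I=\prod_{k\geq1}\Omega_k .
\]
We fix a derivation $d$ of $\Omega$ of degree one such that $d^2=0$ and $d(I)\subset I$, and we regard $(\Omega,d)$ as the algebra of functions on a dg manifold $A[1]$. Then $d=d_0+d_+$, where the derivation $d_0$ preserves each $\Omega_k$ and $d_+(I^k)\subset I^{k+1}$ for $k\geq0$. Since $d_0^2=0$, the pair $(R,d_0)$ is a dg algebra and $A[1]=\Hom_R(\Omega_1,R)$ is a dg $R$-module.

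\begin{example}\label{ex:base}
(a) For a Lie algebroid $A\to M$, take $R=C^\infty(M)$ and the Chevalley--Eilenberg differential $d$. Then $d_0=0$ and $I$ is nilpotent, so all completions below can be ignored.

(b) Consider any dg manifold, with the convention that functions are formal power series in the coordinates of nonzero degree. By the Batchelor theorem \cite{KS}, its algebra of functions is $\Gamma(\widehat S N)$ for a graded vector bundle $N\to M$ of finite rank with $N^0=0$. Take $R=\Gamma(S(N^{<0}))$ and $A[1]^\vee=R\otimes\Gamma(N^{>0})$. The ideal $I$ is generated by the functions of positive degree, so $d(I)\subset I$. For Lie $n$-algebroids $N^{<0}=0$, and again $R=C^\infty(M)$. In the opposite case $N^{>0}=0$ we have $A=0$, and our results are tautological.
\end{example}

For an $R$-module $V$ and an $\Omega$-module $\cE$, put
\[
\Omega(V)=\prod_{k\geq0}\Omega_k\otimes_RV,\qquad \overline{\cE}=\cE/I\cE .
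\]
The functor $\Omega(-)$ is exact. Since $\Omega_k$ is finitely generated, $I^k\Omega(V)=\prod_{j\geq k}\Omega_j\otimes V$. Hence $\Omega(V)$ is the $I$-adic completion of $\Omega\otimes_RV$, and $\overline{\Omega(V)}=V$. For a dg $R$-module $(V,\delta)$, we write $D_0=d_0\otimes1+1\otimes\delta$ on $\Omega(V)$.

\begin{definition}
A \textbf{dg vector bundle} over $A[1]$ is a dg $\Omega$-module $(\cE,\cQ)$ which is isomorphic, as a graded module, to $\Omega(V)$ with $V$ projective. It has \textbf{finite rank} if $V$ is finitely generated. It is \textbf{perfect} if it is homotopy equivalent to one of finite rank. A \textbf{dg Lie algebroid over $A[1]$} is a dg Lie algebroid over $(\Omega,d)$ which is a dg vector bundle. These form a category $\Alg$.
\end{definition}

The objects of finite rank are those that are finitely generated and projective over $\Omega$ (Lemma~\ref{lem:bundles}). These are the usual dg vector bundles and dg Lie algebroids.

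\subsection{Atiyah class and Todd class of a dg Lie algebroid}\label{sec:AtTd}
Let $\cL\in\Alg$, and let $\cE$ be a dg vector bundle. An $\cL$-connection on $\cE$ is a degree zero map $(\lambda,e)\mapsto\nabla_\lambda e$ which is $\Omega$-linear in $\lambda$ and satisfies $\nabla_\lambda(fe)=\rho(\lambda)(f)e+(-1)^{|\lambda||f|}f\nabla_\lambda e$. Connections exist, because $\cE$ is a direct summand of the completion of a free module. As in \cite{MSX}, the formula
\[
\At^\nabla(\lambda,e)=\cQ\nabla_\lambda e-\nabla_{\cQ\lambda}e-(-1)^{|\lambda|}\nabla_\lambda\cQ e
\]
defines a cocycle of degree one in $\Hom_\Omega(\cL\otimes\cE,\cE)$. Its class $\alpha_{\cL,\cE}$ is the \textbf{Atiyah class}, and $\alpha_\cL=\alpha_{\cL,\cL}$. The next lemma shows in particular that it does not depend on $\nabla$.

\begin{lemma}\label{lem:natural}
If $f:\cL\to\cL'$ is a morphism in $\Alg$ and $g:\cE\to\cE'$ is a morphism of dg vector bundles, then $g\circ\alpha_{\cL,\cE}=\alpha_{\cL',\cE'}\circ(f\otimes g)$.
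\end{lemma}
\begin{proof}
Since $f$ preserves anchors, the map $(\lambda,e)\mapsto g(\nabla_\lambda e)-\nabla'_{f\lambda}(ge)$ is $\Omega$-bilinear. Its coboundary is $g\circ\At^\nabla-\At^{\nabla'}\circ(f\otimes g)$.
\end{proof}

Let $\cN$ and $\cE$ be dg vector bundles with $\cE$ perfect, and let $\alpha\in H^1(\Hom_\Omega(\cN,\End\cE))$. Choose a homotopy equivalence $g:\cE\to\cE_0$ with $\cE_0$ of finite rank, and a homotopy inverse $g'$. Put $\alpha_0=g\alpha g'$ and
\[
\Td(\alpha)=\Ber\Big(\frac{\alpha_0}{1-e^{-\alpha_0}}\Big)=\exp\Big(\sum_{m\geq1}b_m\str\alpha_0^m\Big)\in\prod_kH^k\big((\Lambda^k\cN)^\vee\big),
\]
where $\sum b_mx^m=\log\frac{x}{1-e^{-x}}$. Another choice replaces $\alpha_0$ by $j\alpha_0j'$ with $j'j$ homotopic to the identity. In cohomology, $\str(j\alpha_0j')^m=\str(\alpha_0j'j)^m=\str\alpha_0^m$. Therefore \emph{$\Td(\alpha)$ is well defined, and it is preserved when $\alpha$ is transported along homotopy equivalences of $\cN$ and $\cE$.} The \textbf{Todd class} of a perfect $\cL$ is $\Td_\cL=\Td(\alpha_\cL)$.

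\section{Dg Lie algebroid associated with a dg Lie pair}

In this section, we extend the construction of \cite{SVX} to our setting.

\subsection{The pullback $\pi^!L$}
Let $L$ be a graded Lie algebroid over $R$. Since each $\Omega_k$ is finitely generated and projective, $\Der(R,\Omega)=\Omega(\Der R)$. The \textbf{pullback} of $L$ (cf.\ \cite[Section~4.2]{Mac}) is
\[
\pi^!L=\{(X,v)\in\Der\Omega\times\Omega(L)\ :\ X|_R=(1\otimes\rho)v\}.
\]
It is a graded Lie algebroid over $\Omega$ whose anchor is the first projection. We denote the second projection by $\nu$. For $\lambda=(X,\sum\omega_i\otimes l_i)$ and $\lambda'=(X',\sum\omega'_j\otimes l'_j)$, the bracket is given by
\begin{equation}\label{eq:bracket}
\begin{split}
\nu[\lambda,\lambda']={}&\sum X(\omega_j')\otimes l_j'-(-1)^{|X||X'|}\sum X'(\omega_i)\otimes l_i\\
&+\sum(-1)^{|l_i||\omega_j'|}\omega_i\omega_j'\otimes[l_i,l_j'].
\end{split}
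\end{equation}
In such sums, each coefficient lies in some $\Omega_k$, and finitely many terms occur for each $k$.

A derivation $\delta$ of $L$ over $d_0$ induces the derivation $\cQ_0(X,v)=([d_0,X],D_0v)$ of $\pi^!L$ over $d_0$, and
\begin{equation}\label{eq:square}
\cQ_0^2(X,v)=\big(0,(1\otimes\delta^2)v\big).
\end{equation}
Suppose that $\delta^2=0$. A \textbf{twisting element} is an element $\phi=\sum\xi_i\otimes a_i\in I\Omega(L)$ of degree one such that $s=(d_+,\phi)$ belongs to $\pi^!L$ and $\cQ_0s+\frac12[s,s]=0$. Then
\[
\cQ=\cQ_0+[s,-]
\]
makes $\pi^!L$ a dg Lie algebroid over $(\Omega,d)$. For $\lambda=(X,v)$ with $v=\sum\omega_j\otimes l_j$, we have $\nu(\cQ\lambda)=D_0v+\nu[s,\lambda]$, where
\begin{equation}\label{eq:Q}
\nu[s,\lambda]=\sum d_+\omega_j\otimes l_j-(-1)^{|X|}\sum X(\xi_i)\otimes a_i+\sum(-1)^{|a_i||\omega_j|}\xi_i\omega_j\otimes[a_i,l_j].
\end{equation}

Let $\theta\in\Omega_1\otimes A[1]$ be the canonical element, so that $(a\otimes1)\theta=a$ for $a\in A[1]$. It has degree zero, and $D_0\theta=0$. Let $\phi_1\in\Omega_1\otimes L$ be the first component of $\phi$, and define an $R$-linear map $\bar\phi:A[1]\to L$ of degree one by
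\begin{equation}\label{eq:phibar}
(1\otimes\bar\phi)\theta=-\phi_1 .
\end{equation}

\begin{lemma}\label{lem:cone}
If $L$ is projective, then $\pi^!L\in\Alg$, and $\overline{\pi^!L}$ is the mapping cone $A[1]\oplus L$ with differential $(a,l)\mapsto(\delta a,\bar\phi(a)+\delta l)$.
\end{lemma}
\begin{proof}
The kernel of $\nu$ is the module $\Omega(A[1])$ of $R$-linear derivations of $\Omega$. A connection on $A$ extends derivations of $R$ to $\Omega$, and so splits $\nu$. Thus $\pi^!L\cong\Omega(A[1]\oplus L)$. The identification of $\overline{\pi^!L}$ sends $(X,v)$ to $(a,l)$, where $a=X|_{\Omega_1}$ and $l=v$, both taken modulo $I$. Since $X(I^2)\subset I$, the derivation $[d,X]$ is sent to $\delta a$. Modulo $I$, only the middle sum of \eqref{eq:Q} survives, and it equals $-(-1)^{|a|}(a\otimes1)\phi_1=\bar\phi(a)$.
\end{proof}

\subsection{Strict models}
\begin{definition}
A \textbf{strict model} of $A$ is a projective dg Lie algebroid $\fa$ over $R$ with a twisting element $\phi$ such that the cone $K=\overline{\pi^!\fa}=A[1]\oplus\fa$ is contractible.
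\end{definition}

If $A$ is a Lie algebroid, we take $\fa=A$ and $\phi=\sum\xi^i\otimes e_i$, for dual frames $\xi^i$ and $e_i$. This is a twisting element by \cite[Section~2]{SVX}, and $\bar\phi$ is bijective. In general, a strict model is given by the cobar construction, for which see also \cite{Pis}. We include a proof in the form that we need. The free Lie algebroids $F(W)$, $F(\fb;W)$ and $\widehat F(\Omega(V))$ used from now on are described in Appendix~\ref{sec:free}.

\begin{proposition}\label{prop:strict}
A strict model always exists.
\end{proposition}
\begin{proof}
Let $W=S^{\geq1}(A[1])[-1]$, with its differential $\partial_W$ and the degree one shift map $\varsigma:S^{\geq1}(A[1])\to W$. Put $\phi=(1\otimes\varsigma)(e^\theta-1)$. For any $R$-module $Y$, the map $f\mapsto(1\otimes f)\phi$ is a bijection from $\Hom_R(W,Y)$ to $I\Omega(Y)$. Define an anchor on $W$ by $(1\otimes\rho)\phi=d_+|_R$, and let $\fa=F(W)$. Then $s=(d_+,\phi)\in\pi^!\fa$.

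Define $\gamma:W\to\fa$ by $(1\otimes\gamma)\phi=-\frac12\nu[s,s]$, and put $\delta=\partial_W+\gamma$ on $W$. As $\theta$ is closed, $D_0\phi=-\frac12\nu[s,s]$. Applying the anchor and using $d^2=d_0^2=0$, we get
\[
(1\otimes\rho)D_0\phi=-\tfrac12[d_+,d_+]|_R=[d_0,d_+]|_R=D_0(1\otimes\rho)\phi .
\]
So the $R$-linear map $\rho\delta-[d_0,\rho]$ vanishes on $W$, and $\delta$ extends to a derivation of $\fa$ by Lemma~\ref{lem:extend}. Now $\cQ_0s=-\frac12[s,s]$, whence $\cQ_0^2s=\frac12[[s,s],s]=0$. By \eqref{eq:square}, $\delta^2$ vanishes on $W$, and therefore on $\fa$.

Give $S^k(A[1])[-1]$ the weight $k$. By Proposition~\ref{prop:PBW}, $\fa$ is projective and $\gr\fa=\Lie(W)$. In the $\Omega_k$-component of $\nu[s,s]$, the terms containing $d_+$ have weight less than $k$, and the others have weight $k$. Hence $\delta$ preserves the filtration, and $\gr\delta$ is determined by the equation $D_0\phi+\frac12[\phi,\phi]=0$ in the Lie algebra $\Omega(\Lie(W))$. That is, $\gr\fa$ is Quillen's cobar construction of the coalgebra $S(A[1])$. Its part of weight $k$ is $(\mathsf K(k)\otimes_\KK A[1]^{\otimes k})_{S_k}$, where $\mathsf K(k)$ is the Koszul complex of the Lie operad in arity $k$. This complex is acyclic for $k\geq2$ \cite[Section~13.2]{LV}, and so it has an $S_k$-equivariant contraction. By Lemma~\ref{lem:filtered}, the inclusion of the part $A$ of weight one is a homotopy equivalence. Up to sign and shift, this inclusion is $\bar\phi$.
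\end{proof}

\subsection{Dg Lie pairs}
Fix a strict model $(\fa,\phi)$, and write $\phi=\sum\xi_i\otimes a_i$.

\begin{definition}
Let $\Mor$ be the category of projective dg Lie algebroids $L$ over $R$ equipped with a morphism $\fa\to L$. An object is a \textbf{dg Lie pair} if $\fa\to L$ is injective and $B=L/\fa$ is projective. The dg Lie pairs form a full subcategory $\Pair$.
\end{definition}

The image of $\phi$ is a twisting element of $L$, so we have a functor $\pi^!:\Mor\to\Alg$. For ordinary Lie algebroids $A$ and $L$, this is the dg Lie algebroid of \cite{SVX,Liao}.

\begin{lemma}\label{lem:reflect}
A morphism $g$ in $\Mor$ is a weak equivalence if and only if $\pi^!g$ is one.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cone}, the cone of $g$ is a dg submodule of the cone of $\overline{\pi^!g}=\id\oplus g$. It is a graded direct summand, and the quotient is contractible. So one cone is contractible if and only if the other is. Now apply Lemma~\ref{lem:bundles}(c).
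\end{proof}

An $L$-connection $\nabla$ on an $R$-module $E$ pulls back to a $\pi^!L$-connection on $\Omega(E)$:
\begin{equation}\label{eq:conn}
\tilde\nabla_{(X,\sum\omega_j\otimes l_j)}(\omega\otimes e)=X(\omega)\otimes e+\sum(-1)^{|l_j||\omega|}\omega_j\omega\otimes\nabla_{l_j}e .
\end{equation}
A \textbf{dg $\fa$-module} is a dg $R$-module $E$ with a flat $\fa$-connection such that $[\delta,\nabla_a]=\nabla_{\delta a}$. In that case $\tilde\nabla$ is flat and $[D_0,\tilde\nabla_\lambda]=\tilde\nabla_{\cQ_0\lambda}$, so $D=D_0+\tilde\nabla_s$ is a differential on $\Omega(E)$. We denote its cohomology by $H_{\CE}^\bullet(A,E)$. For a Lie algebroid $A$, this is Chevalley--Eilenberg cohomology.

For a dg Lie pair, let $p:L\to B$ be the projection. The Bott connection $\nabla_a\,p(l)=p[a,l]$ makes $B$ a dg $\fa$-module. For ordinary Lie pairs, the next statement is contained in the contraction of \cite{SVX}.

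\begin{proposition}\label{prop:q}
For a dg Lie pair, $q=(1\otimes p)\nu:\pi^!L\to\Omega(B)$ is a surjective homotopy equivalence of dg vector bundles.
\end{proposition}
\begin{proof}
The map $1\otimes p$ kills the middle sum of \eqref{eq:Q}, and it sends the other two to $\tilde\nabla_s(q\lambda)$. Thus $q\cQ=Dq$. The map $q$ is surjective, and its kernel $\pi^!\fa$ is contractible because $K$ is. We conclude by Lemma~\ref{lem:bundles}.
\end{proof}

\section{Dg Lie pair associated with a dg Lie algebroid}

Weights in this section lie in the well-ordered monoid $\NN[t]$; see Appendix~\ref{sec:free}.

\subsection{Cellular resolutions}
Let $V=\bigoplus_{n\geq1}V_n$ be a projective $R$-module, and suppose that $\Omega(V)$ has an anchor. Put $\cC=\widehat F(\Omega(V))$ and $\cC_n=\widehat F(\Omega(V_1\oplus\dots\oplus V_n))$, with $\cC_0=0$. Give $V_n$ the weight $t^n$. By Proposition~\ref{prop:PBW}, the weight filtration of $F(\Omega\otimes V)$ is split. Its step of weights less than $t^n$ is freely generated by $V_1,\dots,V_{n-1}$. Hence $\cC_{n-1}\oplus\Omega(V_n)$ is a direct summand of $\cC$, and
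\begin{equation}\label{eq:grC}
\overline\cC=\bigcup_n\overline{\cC_n},\qquad \gr\overline\cC=\Lie_R(V).
\end{equation}
We call a dg Lie algebroid of this form \textbf{cellular} if $\cQ(V_n)\subset\cC_{n-1}\oplus\Omega(V_n)$ for all $n$. Then, for $v\in V_n$,
\begin{equation}\label{eq:cell}
\cQ v=\partial v+v'+c,\qquad \partial v\in V_n,\quad v'\in I\Omega(V_n),\quad c\in\cC_{n-1},
\end{equation}
and $(V,\partial)$ is a dg $R$-module.

\begin{proposition}\label{prop:resolution}
There are a functor $\cL\mapsto\cC(\cL)$ from $\Alg$ to itself, with cellular values, and a natural surjective weak equivalence $\epsilon:\cC(\cL)\to\cL$.
\end{proposition}
\begin{proof}
Let $\cC_1=\widehat F(\cL)$, with the differential extending that of $\cL$ (Lemma~\ref{lem:extend}). The identity of $\cL$ extends to a surjection $\epsilon:\cC_1\to\cL$.

Given $\epsilon:\cC_n\to\cL$, let $\cK_n$ be its kernel. It is a dg vector bundle by Lemma~\ref{lem:bundles}(b), and the anchor vanishes on it. Form $\cC_{n+1}$ by adding the generators $\cK_n[1]\cong\Omega(V_{n+1})$. With $\varsigma:\cK_n\to\cK_n[1]$ the shift map, set
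\[
\rho(\varsigma k)=0,\qquad \cQ(\varsigma k)=k-\varsigma\cQ k,\qquad \epsilon(\varsigma k)=0 .
\]
Lemma~\ref{lem:extend} applies. The identities $\cQ^2=0$ and $\epsilon\cQ=\cQ\epsilon$ hold on generators, hence everywhere. Let $\cC(\cL)$ be the cellular dg Lie algebroid on all these generators. No choices were made, so the construction is functorial.

The kernel of $\bar\epsilon$ is the projective module $\overline\cK=\bigcup_n\overline{\cK_n}$. Each inclusion $j:\overline{\cK_n}\to\overline{\cK_{n+1}}$ is null-homotopic, by means of $\varsigma$. The exact sequence
\[
0\to\bigoplus_n\overline{\cK_n}\xrightarrow{\ \id-j\ }\bigoplus_n\overline{\cK_n}\to\overline\cK\to0
\]
splits as a sequence of graded modules, and $\id-j$ is homotopic to the identity. So $\overline\cK$ is contractible, and $\epsilon$ is a weak equivalence by Lemma~\ref{lem:bundles}(c).
\end{proof}

\subsection{The dg Lie pair of a cellular dg Lie algebroid}
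Let $\cC=\widehat F(\Omega(V))$ be cellular. Consider the dg $R$-module $(W,\partial_W)=S(A[1])\otimes_RV$ and the $R$-linear map
\[
u:V\to\Omega(W),\qquad u(v)=e^\theta\otimes v .
\]
The element $\theta^k/k!$ exhibits $\Omega_k$ and $S^k(A[1])$ as dual modules. So for each $R$-module $Y$ we have a bijection
\begin{equation}\label{eq:adjoint}
\Hom_R(W,Y)\xrightarrow{\ \cong\ }\Hom_R(V,\Omega(Y)),\qquad f\mapsto(1\otimes f)u .
\end{equation}
Define an anchor on $W$ by $(1\otimes\rho)u(v)=\rho(v)|_R$, and let
\[
P=P(\cC)=F(\fa;W).
\]
Give $\fa$ the weight $1$ and $S^k(A[1])\otimes V_n$ the weight $t^n+k$. Recall that $K=A[1]\oplus\fa$, so that $S(\fa)\otimes W=S(K)\otimes V$. By Proposition~\ref{prop:PBW}, $\fa$ embeds in $P$, the quotient is projective, and
\begin{equation}\label{eq:grP}
\gr P=\fa\ltimes\Lie_R\big(S(K)\otimes V\big).
\end{equation}
The assignment $v\mapsto(\rho(v),u(v))$ extends to a morphism of graded Lie algebroids $\eta:\cC\to\pi^!P$.

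\begin{proposition}\label{prop:adjoint}
There is a differential on $P$ for which $(P,\fa)$ is a dg Lie pair and $\eta$ is a morphism in $\Alg$. For each $L\in\Mor$, the map
\[
\Hom_{\Mor}(P,L)\to\Hom_{\Alg}(\cC,\pi^!L),\qquad g\mapsto\pi^!g\circ\eta ,
\]
is bijective.
\end{proposition}
\begin{proof}
The map $\beta:V\to\Omega(P)$ given by
\[
\beta(v)=\nu\eta(\cQ v)-\nu[s,\eta v]-u(\partial v)
\]
is $R$-linear, because its three terms satisfy the Leibniz rule for $d$, $d_+$ and $d_0$, respectively. By \eqref{eq:adjoint}, $\beta=(1\otimes\gamma)u$ for a unique $R$-linear map $\gamma:W\to P$. Put $\delta=\partial_W+\gamma$ on $W$. Since $\theta$ is closed,
\begin{equation}\label{eq:delta}
D_0u(v)=\nu\eta(\cQ v)-\nu[s,\eta v].
\end{equation}
Applying the anchor gives
\[
(1\otimes\rho)D_0u(v)=[d-d_+,\rho(v)]|_R=D_0(1\otimes\rho)u(v).
\]
By \eqref{eq:adjoint}, the $R$-linear map $\rho\delta-[d_0,\rho]$ vanishes on $W$. By Lemma~\ref{lem:extend}, $\delta$ and the differential of $\fa$ extend to a derivation $\delta$ of $P$.

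Let $\cQ=\cQ_0+[s,-]$ be the resulting derivation of $\pi^!P$. Equation \eqref{eq:delta} says that $\cQ\eta=\eta\cQ$ on $V$, so this holds on $\cC$. Since $\cQ_0s+\frac12[s,s]=0$, we have $\cQ^2=\cQ_0^2$. Then \eqref{eq:square} gives $(1\otimes\delta^2)u(v)=\nu\eta(\cQ^2v)=0$. So $\delta^2$ vanishes on $W$ and on $\fa$, and therefore on $P$.

For the last assertion, first ignore the differentials. Morphisms $g:P\to L$ under $\fa$ correspond to anchor-preserving maps $W\to L$. By \eqref{eq:adjoint}, these correspond to anchor-preserving maps $V\to\pi^!L$, and so to morphisms $f=\pi^!g\circ\eta:\cC\to\pi^!L$. Moreover,
\[
(\cQ f-f\cQ)(v)=\big(0,(1\otimes(\delta g-g\delta))u(v)\big).
\]
By \eqref{eq:adjoint} again, $f$ commutes with the differentials if and only if $g$ does.
\end{proof}

The following is the main step.

\begin{theorem}\label{thm:unit}
The morphism $\eta:\cC\to\pi^!P$ is a weak equivalence.
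\end{theorem}
\begin{proof}
By Proposition~\ref{prop:q} and Lemma~\ref{lem:bundles}(c), it suffices to show that $\overline{q\eta}:\overline\cC\to P/\fa$ is a homotopy equivalence. We compute the associated graded map.

\emph{Step 1: the differential of $\gr P$.} Let $v\in V_n$. By \eqref{eq:cell},
\[
\beta(v)=\nu\eta(v')+\nu\eta(c)-\nu[s,\eta v].
\]
Consider the component of each term in $\Omega_k\otimes P$, and the weight of its second factor.
\begin{itemize}
\item For $\nu\eta(c)$, the weight is less than $t^n$, since only $\fa$ and $V_1,\dots,V_{n-1}$ are involved.
\item For $\nu\eta(v')$, and for the first sum in \eqref{eq:Q}, the second factor lies in $S^{<k}(A[1])\otimes V_n$. Indeed, $v'\in I\Omega(V_n)$ and $d_+(I^j)\subset I^{j+1}$.
\item For the middle sum in \eqref{eq:Q}, the weight is $1$.
\item In the last sum in \eqref{eq:Q}, a term with $\xi_i\in\Omega_m$ has weight $t^n+k-m+1$, where $m\geq1$.
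\end{itemize}
All these weights are less than $t^n+k$, except in the last sum when $m=1$, where equality holds. Hence $\gamma$, and so $\delta$, preserves the filtration. In $\gr P$, the bracket of $a\in\fa$ with $w\in W$ is the product $aw\in S(K)\otimes V$. So $\gr\delta$ is determined on $W$ by
\[
D_0(e^\theta\otimes v)=e^\theta\otimes\partial v-\phi_1e^\theta\otimes v .
\]
The differential of the complex $S(K)\otimes V$ satisfies the same equation, because $D_0\theta=-\phi_1$ in $\Omega(K)$ by \eqref{eq:phibar} and Lemma~\ref{lem:cone}. Both differentials obey the Leibniz rule for the action of $\fa$, so they agree on $S(\fa)\otimes W$. Thus \eqref{eq:grP} gives
\[
\gr(P/\fa)=\Lie_R\big(S(K)\otimes V\big)
\]
as dg Lie algebras. Likewise, by \eqref{eq:cell}, the differential of $\gr\overline\cC=\Lie_R(V)$ is induced by $\partial$.

\emph{Step 2: the map.} For $\mu\in t\NN[t]$, put $G_\mu=\bigcup_{k\in\NN}\cF_{\mu+k}P$. Then $[G_\mu,G_{\mu'}]\subset G_{\mu+\mu'}$, and $G_{\mu'}\subset\cF_{<\mu}P$ when $\mu'<\mu$. Let $x\in\cC$ be an iterated bracket of elements of the $V_n$, of total weight $\mu$, and let $1\otimes x_0$ be the $\Omega_0$-component of $\nu\eta(x)$. We claim that $\nu\eta(x)\in\Omega(G_\mu)$, that $x_0\in\cF_\mu P$, and that the class of $x_0$ in $\gr_\mu P$ is the same iterated bracket of the corresponding elements $1\otimes v\in W$.

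This is clear for $x\in V_n$. Let $x=[y,z]$, and compute $\nu[\eta y,\eta z]$ by \eqref{eq:bracket}. Both $y$ and $z$ have weight less than $\mu$. So, by induction, the first two sums lie in $\Omega(\cF_{<\mu}P)$. The third lies in $\Omega(G_\mu)$, and its $\Omega_0$-component is $1\otimes[y_0,z_0]$. The claim follows.

Hence $\overline{q\eta}$ preserves the filtrations, and its associated graded map is
\[
\Lie_R(V)\to\Lie_R\big(S(K)\otimes V\big),
\]
induced by $v\mapsto1\otimes v$.

\emph{Step 3.} In characteristic zero, $S^k$ and the homogeneous parts of $\Lie$ are natural direct summands of tensor powers. So they preserve homotopy equivalences. Since $K$ is contractible, $R\to S(K)$ is a homotopy equivalence, and hence so is the map of Step~2. We conclude by Lemma~\ref{lem:filtered}.
\end{proof}

\subsection{The equivalence}
The next statement contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:equiv}
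The assignment $\PP(\cL)=P(\cC(\cL))$ is a functor $\Alg\to\Pair$ which preserves weak equivalences. For $\cL\in\Alg$ and $L\in\Mor$, there are natural weak equivalences
\[
\cL\xleftarrow{\ \epsilon\ }\cC(\cL)\xrightarrow{\ \eta\ }\pi^!\PP(\cL)\qquad\text{and}\qquad\PP(\pi^!L)\to L .
\]
Hence $\Pair$, $\Mor$ and $\Alg$ become equivalent when the weak equivalences are inverted.
\end{theorem}
\begin{proof}
Functoriality and naturality follow from Propositions~\ref{prop:resolution} and~\ref{prop:adjoint}, and we have shown that $\epsilon$ and $\eta$ are weak equivalences. So if $f$ is a weak equivalence, then $\pi^!\PP(f)$ is one, and $\PP(f)$ is one by Lemma~\ref{lem:reflect}. Proposition~\ref{prop:adjoint} gives a unique $g:\PP(\pi^!L)\to L$ with $\pi^!g\circ\eta=\epsilon$. Then $\pi^!g$ is a weak equivalence, and so is $g$.
\end{proof}

\section{Two Atiyah classes associated with a dg Lie algebroid}\label{sec:two}

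\subsection{The two Atiyah cocycles}
Let $(L,\fa)$ be a dg Lie pair, and let $E$ be a projective dg $\fa$-module. Since $L\cong\fa\oplus B$ as graded modules, the action of $\fa$ extends to an $L$-connection $\nabla$ on $E$. Its curvature is $R^\nabla(l,l')=[\nabla_l,\nabla_{l'}]-\nabla_{[l,l']}$. For $l\in L$ and $e\in E$, put
\begin{equation}\label{eq:pairAt}
\At^\nabla_{L/A}(p(l),e)=1\otimes\big([\delta,\nabla_l]-\nabla_{\delta l}\big)e+\sum\xi_i\otimes R^\nabla(a_i,l)e .
\end{equation}
The right-hand side is $R$-bilinear and vanishes for $l\in\fa$. So it defines an element of degree one in
\[
\Omega\big(\Hom_R(B\otimes E,E)\big)=\Hom_\Omega\big(\Omega(B)\otimes\Omega(E),\Omega(E)\big).
\]
For an ordinary Lie pair and an ordinary $A$-module, $\delta=0$, and \eqref{eq:pairAt} is the cocycle of \cite{CSX}. For ordinary Lie pairs, comparisons of the following kind are proved in \cite{Liao,BL}.

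\begin{proposition}\label{prop:cocycle}
The connection \eqref{eq:conn} satisfies $\At^{\tilde\nabla}=\At^\nabla_{L/A}\circ(q\otimes\id)$.
\end{proposition}
\begin{proof}
Both sides are $\Omega$-bilinear, hence continuous. So it suffices to evaluate them on $\lambda=(X,1\otimes l)$ and $1\otimes e$. By \eqref{eq:Q} and \eqref{eq:conn},
\begin{align*}
D\tilde\nabla_\lambda(1\otimes e)&=1\otimes\delta\nabla_le+\sum\xi_i\otimes\nabla_{a_i}\nabla_le,\\
\tilde\nabla_{\cQ\lambda}(1\otimes e)&=1\otimes\nabla_{\delta l}e-(-1)^{|l|}\sum X(\xi_i)\otimes\nabla_{a_i}e+\sum\xi_i\otimes\nabla_{[a_i,l]}e,\\
\tilde\nabla_\lambda D(1\otimes e)&=1\otimes\nabla_l\delta e+\sum X(\xi_i)\otimes\nabla_{a_i}e+\sum(-1)^{|l||\xi_i|}\xi_i\otimes\nabla_l\nabla_{a_i}e .
\end{align*}
Subtract the second line and $(-1)^{|l|}$ times the third from the first. The terms containing $X$ cancel. Since $|\xi_i|+|a_i|=1$, what remains is \eqref{eq:pairAt}.
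\end{proof}

As $q$ is a surjective homotopy equivalence, it follows that $\At^\nabla_{L/A}$ is a cocycle and that its class
\[
\alpha_{L/A,E}\in H^1_{\CE}\big(A,\Hom_R(B\otimes E,E)\big)
\]
does not depend on $\nabla$. The \textbf{Atiyah class} of the dg Lie pair is $\alpha_{L/A}=\alpha_{L/A,B}$. When $\Omega(B)$ is perfect, its \textbf{Todd class} is $\Td_{L/A}=\Td(\alpha_{L/A})$. For an ordinary Lie pair, the Berezinian is a determinant and this is the usual Todd class.

\subsection{The two Atiyah classes and the two Todd classes}
Let $\cL\in\Alg$. Choose a dg Lie pair $(L,\fa)$ and a zigzag of weak equivalences between $\cL$ and $\pi^!L$, for example those of Theorem~\ref{thm:equiv}. The zigzag, followed by $q$, determines a homotopy equivalence $\sigma:\cL\to\Omega(B)$ up to homotopy. Let $\tau$ be a homotopy inverse of $\sigma$.

\begin{theorem}\label{thm:main}
Every dg vector bundle $\cE$ over $A[1]$ admits a homotopy equivalence $g:\cE\to\Omega(E)$, where $E$ is a projective dg $\fa$-module. For any such $g$, with homotopy inverse $g'$, the homotopy equivalence $\Theta\mapsto g\circ\Theta\circ(\tau\otimes g')$ sends $\alpha_{\cL,\cE}$ to $\alpha_{L/A,E}$. If $\cE$ is perfect, the homotopy equivalences $\omega\mapsto\omega\circ\Lambda^k\tau$ send $\Td(\alpha_{\cL,\cE})$ to $\Td(\alpha_{L/A,E})$.
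\end{theorem}
\begin{proof}
Regard $\cE$ as a dg Lie algebroid with zero anchor and zero bracket. By Theorem~\ref{thm:equiv} and Proposition~\ref{prop:q}, we may take $E=\PP(\cE)/\fa$.

Apply Lemma~\ref{lem:natural} to $g$ and to each arrow of the zigzag. It shows that $\alpha_{\cL,\cE}$ is transported to $\alpha_{\pi^!L,\Omega(E)}$. By Proposition~\ref{prop:cocycle}, the latter class is transported by $q$ to $\alpha_{L/A,E}$. The last assertion follows from the invariance of $\Td$ proved in Section~\ref{sec:AtTd}.
\end{proof}

Theorem~\ref{thm:B} is the case $\cE=\cL$, $E=B$, $g=\sigma$. Thus $\Pi(\Theta)=\sigma\circ\Theta\circ(\tau\otimes\tau)$ and $\Pi_\Lambda(\omega)=\omega\circ\Lambda\tau$. For an ordinary Lie pair and $\cL=\pi^!L$, we have $\sigma=q$, and these are the isomorphisms of \cite[Theorem~B]{Liao}.

\subsection{Applications}
\subsubsection{Ordinary Lie pairs}
Let $A\to M$ be a Lie algebroid, and take $\fa=A$.

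\begin{proof}[Proof of Theorem~\ref{thm:C}]
For any $\cL\in\Alg$, the anchor induces a cochain map $\overline\cL\to A[1]$, namely $\lambda\mapsto\rho(\lambda)|_{\Omega_1}$ modulo $I$. Let $T(\cL)=A\oplus\overline\cL$ be its mapping cone, shifted by $[-1]$. The functor $T$ sends weak equivalences to homotopy equivalences. By Lemma~\ref{lem:cone}, $T(\pi^!L)$ is homotopy equivalent to $L$. By the long exact sequence of a cone, the condition in (1) says that each $T(\cL)_x$ has cohomology only in degree zero. So the condition is necessary.

Now assume the condition. A bounded complex of vector bundles which is fibrewise exact outside one degree has differentials of locally constant rank, by induction from both ends. Hence $T(\cL)$ is homotopy equivalent to a vector bundle in degree zero.

\emph{Truncation.} Write $\cL=\Omega(E)$, where $(E,\partial)=\overline\cL$. This complex is fibrewise exact in positive degrees, so $Z=\ker(\partial:E^0\to E^1)$ is a subbundle. Call $\lambda\in\cL$ \emph{low} if $|\lambda|<0$, or if $|\lambda|=0$ and $\cQ\lambda\in I\cL$. The low elements generate the submodule
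\[
\cL^{\leq0}=\Omega(E^{<0}\oplus Z).
\]
The bracket of two low elements is low, because derivations of degree zero preserve $I$. If $|\lambda|<0$, then $\cQ\lambda$ is low. If $\lambda$ is low of degree zero, then locally $\cQ\lambda=\sum\xi^i\otimes z_i+\lambda'$, where the $\xi^i$ form a frame of $\Omega_1$, $z_i\in E^0$, and $\lambda'\in I^2\Omega(E^{<0})$. Reducing $\cQ^2\lambda=0$ modulo $I^2$ gives $\partial z_i=0$, so $\cQ\lambda\in\cL^{\leq0}$. Thus $\cL^{\leq0}$ is a dg Lie subalgebroid. Its inclusion is a weak equivalence by Lemma~\ref{lem:bundles}(c), since $E/(E^{<0}\oplus Z)$ is bounded and fibrewise exact.

\emph{Construction of $L$.} Let $\cC=\cC(\cL^{\leq0})$ and $P=P(\cC)$. By \eqref{eq:grC} and induction on $n$, all $V_n$ and $\overline{\cC_n}$ lie in non-positive degrees. Hence so does $P$. Therefore $L=H^0(P)$ is a quotient of the dg Lie algebroid $P$. As a complex, $P$ is homotopy equivalent to $T(\pi^!P)$, hence to $T(\cL)$, hence to a vector bundle in degree zero. So $L$ is an ordinary Lie algebroid, and $P\to L$ is a weak equivalence. We obtain a weak equivalence
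\[
f:\cC\to\pi^!P\to\pi^!L .
\]

We claim that $f$ vanishes on the kernel $\cK$ of $\epsilon:\cC\to\cL^{\leq0}$. The anchor vanishes on $\cK$, and the kernel of the anchor of $\pi^!L$ embeds in $\Omega(L)$, which has no negative degrees. So $f$ kills the elements of $\cK$ of negative degree. Let $h$ be a contraction of $\cK$. Since $\cK$ is generated in non-positive degrees, $fh=0$. Hence $f|_\cK=\cQ fh+fh\cQ=0$. So $f$ descends to a weak equivalence $\cL^{\leq0}\to\pi^!L$. Every step is functorial. This proves (1) and the second half of (2).

If $\pi^!L$ and $\pi^!L'$ are weakly equivalent, then $L$ and $L'$ are weakly equivalent in $\Mor$, by Theorem~\ref{thm:equiv}. When both are ordinary, taking $H^0$ gives an isomorphism $L\cong L'$ of Lie algebroids under $A$. This completes (2). Finally, $H^{-1}((\pi^!L)_x)=\ker(A_x\to L_x)$ by Lemma~\ref{lem:cone}, so (3) follows from (1).
\end{proof}

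\begin{remark}
The Kapranov $L_\infty[1]$ algebra of a dg Lie algebroid is its enveloping dg coalgebra, read through a Poincar\'e--Birkhoff--Witt isomorphism \cite{BSSX}. So a weak equivalence in finite rank induces a quasi-isomorphism of Kapranov algebras. By Theorem~\ref{thm:C}, the comparison \cite[Theorem~3.22]{BSSX} recalled in the introduction therefore extends to every $\cL$ of finite rank with fibre cohomology in degree zero. The Kapranov algebra does not determine the pair: for $A=0$, all its brackets vanish for degree reasons. By Theorem~\ref{thm:C}(2), the weak equivalence class of $\pi^!L$ does determine it.
\end{remark}

\subsubsection{Infinite rank is necessary}
Let $A=T_{S^2}$, so that $\Omega$ is the de Rham algebra of the sphere, and let $\omega$ be an area form. Consider the dg Lie algebroid
\[
\cL=\Omega y\oplus\Omega z,\qquad |y|=0,\quad|z|=-1,\qquad\cQ y=\omega z,\quad\cQ z=0,
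\]
with zero anchor and zero bracket. It satisfies the condition of Theorem~\ref{thm:C}(1), except for the injectivity of the anchor.

\begin{proposition}\label{prop:infinite}
If $L\in\Mor$ has finite rank in each degree, then $\pi^!L$ is not weakly equivalent to $\cL$.
\end{proposition}
\begin{proof}
Suppose that it is. The anchor of $L$ is a left inverse of $A\to L$, so $(L,A)$ is a dg Lie pair. The quotient $B$ is a complex of flat vector bundles with parallel differential. As $S^2$ is simply connected, $\Omega(B)\cong\Omega\otimes_\KK B_x$ as complexes. By Proposition~\ref{prop:q}, $\cL$ is homotopy equivalent to $\Omega(B)$. So $H(B_x)\cong H(\cL_x)$ has dimension $2$, and $H(\cL)\cong H(S^2)\otimes H(B_x)$ has dimension $4$. But $H(\cL)$ is spanned by the classes of $z$ and $\omega y$.
\end{proof}

\subsubsection{Dg manifolds}
In the situation of Example~\ref{ex:base}, $\Der R$ is an object of $\Mor$ by means of the anchor of $\fa$, and $\pi^!\Der R=\Der\Omega$ is the tangent dg Lie algebroid of $A[1]$. Theorems~\ref{thm:equiv} and~\ref{thm:main} give the following.

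\begin{corollary}
There is a dg Lie pair $(L,\fa)$ whose anchor $L\to\Der R$ is a weak equivalence. The Atiyah class and the Todd class of the dg manifold $A[1]$ are identified with those of any such pair.
\end{corollary}

For a foliation $F$, one may take the pair $(T_M,F)$, and this is the theorem of Chen, Xiang and Xu \cite{CXX}. For a Lie algebra $\fg$, one may take for $L$ the contractible dg Lie algebra $\fg\ltimes\fg[1]$.

\appendix
\section{Homotopy equivalences and free Lie algebroids}

\subsection{Homotopy equivalences}
We use the following standard facts without comment. A map of dg modules is a homotopy equivalence if and only if its cone is contractible. In a short exact sequence which splits as a sequence of graded modules, the injection is a homotopy equivalence if and only if the quotient is contractible, and the surjection is one if and only if the kernel is contractible.

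For an increasing filtration indexed by a well-ordered set, put $\cF_{<\mu}=\sum_{\mu'<\mu}\cF_{\mu'}$ and $\gr_\mu=\cF_\mu/\cF_{<\mu}$. If the filtration is exhaustive and all $\gr_\mu$ are projective, then the graded module is isomorphic to $\bigoplus_\mu\gr_\mu$, and so it is projective.

\begin{lemma}\label{lem:filtered}
Let $f$ be a filtered map of dg modules, for exhaustive well-ordered filtrations with projective graded pieces. If $\gr f$ is a homotopy equivalence, then so is $f$.
\end{lemma}
\begin{proof}
Filter the cone of $f$. Each $\gr_\mu$ has a contraction $h$ and a graded section $j:\gr_\mu\to\cF_\mu$. The graded commutator $[\delta,jh]$ is then a section which is a cochain map. So the cone is the direct sum of the contractible dg modules $\gr_\mu$.
\end{proof}

\begin{lemma}\label{lem:bundles}
\textup{(a)} The $I$-adic completion of a projective $\Omega$-module $\cE$ is isomorphic to $\Omega(\overline\cE)$.

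\textup{(b)} A surjection of dg vector bundles splits as a map of graded modules, and its kernel is a dg vector bundle.

\textup{(c)} A morphism $f$ of dg vector bundles is a homotopy equivalence if and only if $\bar f$ is one.
\end{lemma}
\begin{proof}
A map of complete modules is bijective if it is so on the $I$-adic graded modules.

(a) Lift $\overline\cE$ to $\cE$ by an $R$-linear map. The induced map from $\Omega(\overline\cE)$ to the completion is bijective, since $I^k\cE/I^{k+1}\cE=\Omega_k\otimes\overline\cE$.

(b) Let $f:\Omega(V)\to\Omega(V')$ be onto, and choose a projection $r:V\to V''=\ker\bar f$. Then $(f,1\otimes r):\Omega(V)\to\Omega(V')\oplus\Omega(V'')$ is bijective.

(c) It suffices to show that $\cE$ is contractible when $\overline\cE$ is. Lift a contraction of $\overline\cE$ to an $\Omega$-linear map $h$. The cochain map $w=[\cQ,h]$ is the identity modulo $I$, so it is invertible. Then $hw^{-1}$ is a contraction.
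\end{proof}

\subsection{Free Lie algebroids}\label{sec:free}
Let $\fb$ be a graded Lie algebroid over $\cO$, and let $W$ be an $\cO$-module with an \emph{anchor}, that is, an $\cO$-linear map $\rho:W\to\Der\cO$. The free Lie algebra $\mathfrak f$ over $\KK$ on $\fb\oplus W$ acts on $\cO$, so $\cO\otimes_\KK\mathfrak f$ is a graded Lie algebroid. Let $F(\fb;W)$ be its quotient by the smallest submodule which is a Lie ideal and contains the elements
\[
f\otimes x-1\otimes fx,\qquad 1\otimes\big([b,b']_{\mathfrak f}-[b,b']_\fb\big)\qquad(f\in\cO,\ x\in\fb\oplus W,\ b,b'\in\fb).
\]
These elements have zero anchor, so $F(\fb;W)$ is a graded Lie algebroid. A morphism out of it is the same as a morphism out of $\fb$ together with an anchor-preserving linear map out of $W$. The case $F(W)=F(0;W)$ is Kapranov's free Lie algebroid \cite{Kap07}.

Order $\NN[t]$ by comparing values at large $t$. This is a well-ordering, and it is compatible with addition. Suppose that $W=\bigoplus_\mu W_\mu$ is graded by nonzero weights $\mu\in\NN[t]$, and give $\fb$ the weight $1$. Let $\cF_\mu\subset F(\fb;W)$ be the $\cO$-span of the iterated brackets of total weight at most $\mu$. Anchor terms lower the weight, and so does the bracket of $\fb$. Hence $\gr F(\fb;W)$ is a Lie algebra over $\cO$, generated by $\fb\oplus W$, in which $\fb$ is abelian. The universal Lie algebra of this kind is
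\[
\fg=\fb\ltimes\Lie_\cO\big(S_\cO(\fb)\otimes W\big),
\]
where the abelian Lie algebra $\fb$ acts on the generators by multiplication. For $\fb=0$, the next result goes back to \cite{Kap07}.

\begin{proposition}\label{prop:PBW}
If $\fb$ and $W$ are projective, the surjection $\fg\to\gr F(\fb;W)$ is an isomorphism. In particular, the graded pieces are projective.
\end{proposition}
\begin{proof}
The map is natural in $(\fb,W)$, and injectivity passes to retracts. So we may replace $W_\mu$ by $W_\mu\oplus N$ and $\fb$ by $\fb\ltimes N$. Here $N$ is a large free module with zero anchor and bracket, on which $\fb$ acts by differentiating the coefficients. By Eilenberg's swindle, we may thus assume that $\fb$ and all $W_\mu$ are free.

Choose homogeneous $\cO$-bases $\{e\}$ of $\fb$ and $\{w\}$ of the $W_\mu$, and a homogeneous $\KK$-basis $\{1\}\cup\{f\}$ of $\cO$. Well-order these letters so that $f<e<w$, and order words by length and then lexicographically. Let $\cD$ be the associative $\KK$-algebra on these letters defined by the rewriting rules
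\begin{align*}
ff'&\to f\cdot f', & xf&\to(-1)^{|x||f|}fx+\rho(x)(f)\quad(x=e\text{ or }w),\\
ee&\to\tfrac12[e,e]\quad(e\text{ odd}), & ee'&\to(-1)^{|e||e'|}e'e+[e,e']\quad(e>e'),
\end{align*}
where products in $\cO$, values of the anchor, and brackets in $\fb$ are expanded in the chosen bases. Each rule decreases the order. The overlaps are $ff'f''$, $xff'$, $ee'f$ and $ee'e''$. They are resolved, respectively, by associativity, by the Leibniz rule for $\rho(x)$, by the identity $\rho[e,e']=[\rho e,\rho e']$, and by the Jacobi identity. This is the usual proof of the Poincar\'e--Birkhoff--Witt theorem \cite[Section~3]{Ber}; the only overlap containing a letter $w$ is $wff'$. By the diamond lemma \cite[Theorem~1.2]{Ber}, the irreducible words form a $\KK$-basis of $\cD$. So $\cD$ is a free left $\cO$-module on the irreducible words in the letters $e$ and $w$.

Give $\cO$ the weight zero. No rule increases the weight, so $\gr\cD$ has the same basis. Therefore $\gr\cD$ is the algebra defined by the same rules with zero anchor and zero bracket. This is the enveloping algebra
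\[
U_\cO(\fg)=T_\cO\big(S(\fb)\otimes W\big)\otimes S(\fb),
\]
which contains $\fg$ because a free Lie algebra embeds in the tensor algebra.

The pairs $(z,X)\in\cD\times\Der\cO$ with $[z,f]=X(f)$ for all $f\in\cO$ form a graded Lie algebroid, which receives $\fb$ and $W$. We obtain a filtered map $F(\fb;W)\to\cD$. The composite $\fg\to\gr F(\fb;W)\to\gr\cD$ is the inclusion of $\fg$ in $U_\cO(\fg)$, so the first map is injective.
\end{proof}

Now let $\cO=\Omega$, and let $\Omega(V)$ have an anchor, with $V$ projective. Define $\widehat F(\Omega(V))$ as the $I$-adic completion of $F=F(\Omega\otimes V)$. The bracket extends to it because $[I^kF,F]\subset I^{k-1}F$. The anchor extends because $\Der\Omega\cong\Omega(A[1]\oplus\Der R)$ is complete. Thus $\widehat F(\Omega(V))$ is free on $\Omega(V)$ among complete graded Lie algebroids. By Proposition~\ref{prop:PBW} and Lemma~\ref{lem:bundles}(a), it has the form $\Omega(V')$ with $V'$ projective.

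\begin{lemma}\label{lem:extend}
Let $\delta$ be a derivation of $\fb$ over $d\in\Der\cO$, and let $\delta:W\to F(\fb;W)$ be a map of degree one satisfying $(*)$. They extend uniquely to a derivation of $F(\fb;W)$ over $d$. The same holds for a map $\Omega(V)\to\widehat F(\Omega(V))$ of degree one satisfying $(*)$.
\end{lemma}
\begin{proof}
Let $r:\cO\otimes\mathfrak f\to F(\fb;W)$ be the projection. Extend $\delta$ to $\mathfrak f$ as a derivation along $r$, and then to $\cO\otimes\mathfrak f$ by the Leibniz rule. The identity $\rho\delta=[d,\rho]$ persists. It implies that
\[
\delta[x,y]-[\delta x,ry]-(-1)^{|x|}[rx,\delta y]
\]
is $\cO$-bilinear. This expression vanishes on $\mathfrak f$, hence everywhere. So $\ker r\cap\ker\delta$ is a submodule and a Lie ideal. It contains the defining relations, so $\delta$ descends to $F(\fb;W)$. In the complete case, the same argument gives a derivation $F\to\widehat F(\Omega(V))$, which extends by continuity.
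\end{proof}

\end{document}
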